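# The optimal approximation of the KPZ equation in time by fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $h_t$ be the height at the origin of the KPZ equation on the line. Das coupled $h$ with a fractional Brownian motion $B$ of Hurst index $1/4$ so that $h-(2/\pi)^{1/4}B$ is Hölder continuous of every order below $2/5$. We show that the best modulus of continuity of this difference, over all couplings, has exact order $\sqrt\varepsilon\log(1/\varepsilon)$. This holds for every non-explosive initial condition. We also show that $h$ has signed cubic variation $1-3/\pi$ per unit time. Its increments are therefore singular in law with respect to those of the fractional Brownian motion.

## 1. Introduction

Let $\xi$ be a space-time white noise on $\mathbb R^2$. Its restriction to negative times is used only to build a coupling. Call a nonzero positive Borel measure $\mu$ on $\mathbb R$ *admissible* if
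$$\int e^{-cy^2}\mu(dy)<\infty\qquad\text{for all }c>0.$$
We allow $\mu$ to be random and independent of $\xi$. Let $Z$ solve
$$\partial_tZ=\tfrac12\partial_x^2Z+Z\xi,\qquad Z(0,\cdot)=\mu .$$
The admissible measures are exactly the nonzero positive data for which $Z$ never blows up [AJRS]. The Cole–Hopf solution of the KPZ equation is $\log Z$. We write $Z_t=Z(t,0)$ and $h_t=\log Z_t$.

Fix $0<a<b$. Throughout, "fBm" means standard fractional Brownian motion of Hurst index $1/4$. Put
$$\sigma=(2/\pi)^{1/4},\qquad \kappa=1-\frac3\pi,\qquad \phi(\varepsilon)=\sqrt\varepsilon\,\log(e^2+1/\varepsilon).$$
The function $\phi$ is increasing, and $\phi(\varepsilon)\sim\sqrt\varepsilon\log(1/\varepsilon)$ as $\varepsilon\downarrow0$. For $f\in C[a,b]$, let
$$\omega_f(\varepsilon)=\sup_{s,t\in[a,b],\ |t-s|\le\varepsilon}|f_t-f_s|,\qquad [f]_\phi=\sup_{\varepsilon>0}\frac{\omega_f(\varepsilon)}{\phi(\varepsilon)}.$$

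### 1.1 Previous results

Das [D, Theorem 1.2], building on Khoshnevisan, Swanson, Xiao and Zhang [KSXZ], proved the following. For $\beta<2/5$, there is a coupling of $h$ with an fBm $B$ under which the $\beta$-Hölder seminorm of $h-\sigma B$ on $[a,b]$ has all moments. His initial data are the narrow wedge, Brownian motion, and deterministic profiles that are at most $C(1+|x|)^{2-\delta}$ and are bounded below on some interval.

Better almost sure exponents are known under other hypotheses.

* On the circle, Hairer and Pardoux [HP, Corollary 1.11] give every exponent below $1/2$.
* The pathwise theories of Hairer [H] on the circle and Perkowski and Rosati [PR] on the line give higher-order expansions of the solution, under regularity and growth assumptions on the data.
* Khoshnevisan, Kim and Mueller [KKM] bound the linearization error at the initial time, on the circle, at the leading order $t^{1/2}$.

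Linearization for other boundary conditions and other noises is treated in [HL, QTWX].

All these results compare the nonlinear and linear equations driven by the same noise. Das's statement permits any coupling, so they leave open whether another coupling gives a smoother difference. To my knowledge, no lower bound valid for all couplings was known.

### 1.2 New results

Our constants depend on the initial condition only through
$$\Theta=\frac{\int e^{-y^2/(8b)}\mu(dy)}{\int e^{-y^2/(2a)}\mu(dy)}\in[1,\infty).$$

**Theorem 1 (upper bound and exact modulus).** There are an fBm $B$, depending only on $\xi$, and a universal constant $\Lambda\in(0,\infty)$ with the following properties. For every admissible $\mu$, the process $R=h-\sigma B$ satisfies
$$\lim_{\varepsilon\downarrow0}\frac{\omega_R(\varepsilon)}{\sqrt\varepsilon\log(1/\varepsilon)}=\Lambda\qquad\text{a.s.}\tag{1.1}$$
For every $k\ge2$ there is $C=C(a,b,k)$ such that, for $s,t\in[a,b]$,
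$$\mathbb E\,[R]_\phi^k\le C\,\mathbb E\,\Theta^{4k},\qquad \mathbb E|R_t-R_s|^k\le C\,|t-s|^{k/2}\,\mathbb E\,\Theta^{4k}.\tag{1.2}$$
The constant $\Lambda$ is twice the operator norm of the explicit kernel $K_{0,1}$ in (3.1).

All moments of $\Theta$ are finite for Das's initial data. This is clear for deterministic $\mu$. For Brownian data $\mu(dy)=e^{\mathsf b(y)}dy$, it follows from Cauchy–Schwarz and Jensen's inequality. Indeed, for every Gaussian probability measure $\nu$ and every $k\ge1$,
$$\mathbb E\Big(\int e^{\mathsf b}\,d\nu\Big)^{\pm k}\le\int e^{k^2|y|/2}\nu(dy)<\infty.$$

The main result is that no coupling improves the order in Theorem 1.

**Theorem 2 (lower bound for all couplings).** Let $\mu$ be admissible, and put
$$c_*=\frac{\kappa}{12\sigma^2}=\frac{\pi-3}{12\sqrt{2\pi}}>0.$$
Couple $h$ with an fBm $\widetilde B$ in an arbitrary way, and set $\widetilde R=h-\sigma\widetilde B$.

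**(a)** Almost surely,
$$\liminf_{\varepsilon\downarrow0}\frac{\omega_{\widetilde R}(\varepsilon)}{\sqrt\varepsilon\log(1/\varepsilon)}\ge c_*.$$

**(b)** With $t_i=a+i(b-a)/n$, almost surely,
$$\liminf_{n\to\infty}\sum_{i=1}^n(\widetilde R_{t_i}-\widetilde R_{t_{i-1}})^2\ge\frac{\pi\kappa^2}{54}(b-a).$$

**(c)** Let $G$ be any continuous process on $[a,b]$ with the same law as $-G$, for example any continuous centered Gaussian process. Under any coupling of $h$ and $G$,
$$\mathbb P\Big(\limsup_{\varepsilon\downarrow0}\frac{\omega_{h-G}(\varepsilon)}{\sqrt\varepsilon\log(1/\varepsilon)}\ge c_*\Big)\ge\frac12.$$

Thus **the conclusion of Das's theorem holds if and only if $\beta<1/2$**. For $\beta\ge1/2$ it fails even if the fBm is replaced by any other centered Gaussian process. By (b) and Fatou's lemma, the power $|t-s|^{k/2}$ in (1.2) is also optimal over all couplings. We do not determine the best constant over all couplings, which lies between $c_*$ and $\Lambda$.

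**Theorem 3 (cubic variation and singularity).** Let $\mu$ be admissible. Let $\Pi_n$ be deterministic partitions of $[a,b]$ with mesh $|\Pi_n|\to0$. Then
$$\sum_{[s,t]\in\Pi_n}(h_t-h_s)^3\longrightarrow\Big(1-\frac3\pi\Big)(b-a)$$
in probability. The convergence is almost sure if $\sum_n|\Pi_n|^\alpha<\infty$ for some $\alpha>0$. The laws of $(h_t-h_a)_{t\in[a,b]}$ and $(\sigma B_t-\sigma B_a)_{t\in[a,b]}$ are mutually singular.

For the linear equation the signed cubic variation is zero; see Swanson [S]. Our constant agrees with the short-time third cumulant $(2-6/\pi)t$ of stationary KPZ computed by Krajenbrink and Le Doussal [KL], whose time unit is twice ours. We do not use their computation.

### 1.3 Method

We first prove that $h=\sigma B+Y+\rho$, where $Y$ is an explicit process in the second Wiener chaos and $\rho$ is Hölder of every order below $3/4$. The form of this expansion comes from [H, HP, PR] and is not claimed as new. We give a direct proof that covers all admissible data and gives moment bounds. It applies the coefficient freezing of [KSXZ] at every dyadic scale.

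The process $Y$ skews the increments of $h$. The cubic variation detects this skewness from a single path. (For polynomial statistics used to prove singularity for other SPDEs, see [HKN].) To get the logarithm in Theorem 2, we use an empirical log-Laplace transform of the increments. This statistic is Lipschitz with respect to the modulus of continuity, and it has different almost sure limits for $h$ and for $\sigma B$. These limits depend only on the two marginal laws, so the comparison holds under every coupling.

## 2. Preliminaries

By conditioning on $\mu$, it suffices to prove all moment bounds and almost sure path properties of $(h,B)$ for deterministic $\mu$. Constants $C$ never depend on $\mu$.

We write $\|\cdot\|_k$ for the norm of $L^k(\Omega)$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product of deterministic functions. Space-time points are denoted $w=(r,z)$ and $w'=(r',z')$. The heat kernel is $p_\tau(z)=(2\pi\tau)^{-1/2}e^{-z^2/(2\tau)}$, with $p_\tau=0$ for $\tau\le0$.

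### 2.1 Results that we quote

**(F1) The solution** [CD, AJRS]. The field $Z$ is adapted, continuous and strictly positive for $t>0$. It solves the mild equation, so for $0<u<t$,
$$Z(t,x)=\int p_{t-u}(x-y)Z(u,y)\,dy+\int_{(u,t]\times\mathbb R}p_{t-r}(x-z)Z(r,z)\,\xi(dr\,dz).\tag{2.1}$$
Moreover, $Z(t,x)=\int p_t(x-y)\bar Z(t,x;y)\,\mu(dy)$, where $\bar Z>0$ is the normalized Green's function.

**(F2) Moments.** The law of $\bar Z(t,x;y)$ depends only on $t$ [ACQ, Proposition 1.4]. For $t$ in a compact subset of $(0,\infty)$,
$$\mathbb P(|\log\bar Z(t,0;0)|>u)\le Ce^{-u^{3/2}/C}.$$
See [CG], or the narrow wedge case of [D, Proposition 4.1]. Put $J(t,x)=\int p_t(x-y)\mu(dy)$. By (F1) and Jensen's inequality, for such $t$ and all $x$,
$$\|Z(t,x)/J(t,x)\|_k+\|J(t,x)/Z(t,x)\|_k\le C_k.\tag{2.2}$$

**(F3) The Burkholder–Davis–Gundy inequality** [K]. For predictable $\Xi$ and $k\ge2$,
$$\Big\|\int\Xi\,d\xi\Big\|_k^2\le4k\int\|\Xi(w)\|_k^2\,dw.$$

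**(F4) Wiener chaos** [N]. The double integral $I_2(K)$ depends only on the symmetrization $\operatorname{Sym}K$, and
$$I_2(f\otimes g)=\xi(f)\xi(g)-\langle f,g\rangle.$$
If $K(w,w')=0$ for $r'\ge r$, then $I_2(K)$ is the iterated Itô integral of $K$. On any finite sum of chaoses, all $L^k$ norms are equivalent (hypercontractivity).

We identify symmetric kernels with Hilbert–Schmidt operators. For such kernels, $\mathbb E\,I_2(K)I_2(K')=2\langle K,K'\rangle$. Also $I_2(K)=\sum_i\nu_i(\zeta_i^2-1)$, where the $\nu_i$ are the eigenvalues of $K$ and the $\zeta_i$ are independent standard normal variables.

### 2.2 The fractional Brownian motion

Put $g_{t,x}(r,z)=p_{t-r}(x-z)$ and $g_t=g_{t,0}$. These functions are not in $L^2(\mathbb R^2)$, but their differences are. By Plancherel's theorem in $z$,
$$\|g_{t,x}-g_{s,y}\|^2=\frac1\pi\int_{\mathbb R}\frac{1-e^{-|t-s|v^2/2}\cos(v(x-y))}{v^2}\,dv=F(|t-s|,x-y).\tag{2.3}$$
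Here, with $\zeta$ standard normal,
$$F(\tau,z)=\mathbb E|z+\sqrt\tau\,\zeta|\le(\tau+z^2)^{1/2}.$$

Let $X(t,x)$ be a continuous version of $\xi(g_{t,x}-g_0)$, and write $X_t=X(t,0)$. This is the stationary pinned string of Mueller and Tribe [MT]. Since $F(\tau,0)=\sigma^2\sqrt\tau$, the process
$$B_t=X_t/\sigma$$
is an fBm. It is the one used in Theorem 1. By concavity of $\sqrt\tau$, its increments over non-overlapping intervals have nonpositive covariance.

### 2.3 A dyadic kernel estimate

Let $s\le t$ and $x\in\mathbb R$, with $\delta=t-s+x^2>0$. For $j\ge0$ put
$$\delta_j=2^j\delta,\qquad u_j=s-\delta_j,\qquad A_j=|x|\delta_j^{-1/4}+(t-s)\delta_j^{-3/4}.$$
Then
$$A_0\ge\delta^{1/4},\qquad A_j\le2\delta^{1/2}\delta_j^{-1/4}.\tag{2.4}$$
Let $\mathcal I_0=(u_0,t]$, and $\mathcal I_j=(u_j,u_{j-1}]$ for $j\ge1$. Write
$$q=g_{t,x}-g_s=\sum_{j\ge0}q_j,\qquad q_j=q\,\mathbf 1_{\mathcal I_j\times\mathbb R}.$$
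Finally, let $V(z)=e^{z^2/(6b)}$.

**Lemma 2.1.** For all $j\ge0$,
$$\|(1+z^2/\delta_j)\,q_j\|\le CA_j.$$
If $|x|\le1$, $u_j\ge0$ and $t\le b$, the same bound holds with $Vq_j$ in place of $q_j$.

*Proof.* Suppose $\tau+y^2\le2\delta_j$. Then $1+z^2/\delta_j\le5(1+(z-y)^2/\tau)$. By scaling, the spatial derivatives of the heat kernel satisfy
$$\big\|(1+z^2/\delta_j)\,p_\tau^{(i)}(y-z)\big\|_{L^2(dz)}\le C\tau^{-1/4-i/2},\qquad i=0,1,2.\tag{2.5}$$
If $\tau\le b$ and $|y|\le1$, then $V(z)^2\le Ce^{(z-y)^2/(2\tau)}$, because $z^2\le\frac32(z-y)^2+3y^2$. In that case (2.5) remains true with the extra factor $V(z)$.

For $j=0$, apply (2.5) to the two terms of $q$ separately. The squared norm is at most $C\int_0^{2\delta}\tau^{-1/2}d\tau\le CA_0^2$.

For $j\ge1$ and $r\in\mathcal I_j$, write
$$q(r,z)=\int_0^1\Big(\frac{t-s}2\,p''_{\tau(v)}+x\,p'_{\tau(v)}\Big)(vx-z)\,dv,\qquad\tau(v)=s-r+v(t-s).\tag{2.6}$$
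Here $\tau(v)\ge\delta_j/2$ and $\tau(v)+v^2x^2\le2\delta_j$. By (2.5), the weighted $L^2(dz)$ norm is at most $C((t-s)\delta_j^{-5/4}+|x|\delta_j^{-3/4})$. Multiplying by $|\mathcal I_j|^{1/2}\le\delta_j^{1/2}$ gives the claim. ∎

## 3. The second-order process

For $s<t$ define
$$q_{s,t}=g_t-g_s,\qquad L_{s,t}(w,w')=q_{s,t}(w)\,(g_w-g_s)(w'),$$
$$K_{s,t}=\operatorname{Sym}L_{s,t}-\tfrac12\,q_{s,t}\otimes q_{s,t}.\tag{3.1}$$
These kernels are square integrable. Indeed, (2.3) and Lemma 2.1 with $x=0$ give
$$\|L_{s,t}\|^2=\int q_{s,t}(r,z)^2F(|r-s|,z)\,dr\,dz\le C\sum_jA_j^2\delta_j^{1/2}\le C(t-s).$$
Pointwise,
$$K_{s,t}=\operatorname{Sym}\big[(g_t-g_s)(w)\,g_w(w')\big]-\tfrac12(g_t\otimes g_t-g_s\otimes g_s).$$
Hence $K_{s,u}+K_{u,t}=K_{s,t}$ for $s<u<t$. For $t>0$ we define
$$Y_t=I_2(K_{0,t}),\qquad\text{so that}\qquad Y_t-Y_s=I_2(K_{s,t}).$$

The kernels $q_{s,t}$ and $K_{s,t}$ are supported on times at most $t$. They also scale exactly. With $\varepsilon=t-s$ and the unitary map $(\mathcal Uf)(r,z)=\varepsilon^{-3/4}f((r-s)/\varepsilon,z/\sqrt\varepsilon)$,
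$$q_{s,t}=\varepsilon^{1/4}\,\mathcal Uq_{0,1},\qquad K_{s,t}=\varepsilon^{1/2}\,\mathcal UK_{0,1}\mathcal U^*.\tag{3.2}$$
In particular $\|Y_t-Y_s\|_k=C_k|t-s|^{1/2}$, and we take $Y$ continuous.

### 3.1 Decay of memory

Let $Q_u$ denote multiplication by $\mathbf 1_{\{r>u\}}$. To *truncate at time $u$* means to replace $q$ by $Q_uq$ and $K$ by $Q_uKQ_u$.

**Lemma 3.1.** Let $\varepsilon=t-s$, $\ell\ge1$ and $u=s-\ell\varepsilon$. Then
$$\varepsilon^{-1/4}\|q_{s,t}-Q_uq_{s,t}\|+\varepsilon^{-1/2}\|K_{s,t}-Q_uK_{s,t}Q_u\|\le C\ell^{-1/4}.$$

*Proof.* By (3.2) we may take $s=0$ and $t=1$. Write $q=q_{0,1}$. Lemma 2.1, with $A_j=2^{-3j/4}$, gives
$$\int_{r\le-\ell/2}q^2\,\big(1+F(|r|,z)\big)\le C\sum_{2^j>\ell/2}2^{-j}\le\frac C\ell,\qquad\int q^2\,(|r|+z^2)\le C\sum_j2^{-j/2}<\infty.$$
The first bound controls the truncation errors of $q$ and $q\otimes q$. It also controls the part of $L_{0,1}$ where $r\le-\ell/2$.

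It remains to treat the part of $L_{0,1}$ where $-\ell/2<r\le1$ and $r'\le-\ell$. Interpolating as in (2.6),
$$\|(1-Q_{-\ell})(g_{r,z}-g_0)\|^2\le C\int_\ell^\infty(r^2\tau^{-5/2}+z^2\tau^{-3/2})\,d\tau\le C(|r|+z^2)\,\ell^{-1/2}.$$
Multiply by $q(r,z)^2$, integrate, and use the second bound above. ∎

### 3.2 Skewness

**Lemma 3.2.** We have $\langle K_{s,t}q_{s,t},q_{s,t}\rangle=\kappa(t-s)/6$.

*Proof.* By (3.2), take $s=0$ and $t=1$, and drop the indices. Polarization in (2.3) gives
$$\langle Kq,q\rangle=\int q(w)^2\Big(\langle g_w-g_0,q\rangle-\tfrac12\|q\|^2\Big)dw=\int_{r<1}q^2\psi,$$
where
$$\psi(r,z)=\tfrac12\big(F(|r|,z)-F(1-r,z)\big).$$

*The region $0<r<1$.* Put $\tau=1-r$. Then $q^2=(4\pi\tau)^{-1/2}p_{\tau/2}$, and
$$\int p_{\tau/2}(z)F(v,z)\,dz=\sqrt{(2v+\tau)/\pi}.$$
So this region contributes
$$\frac1{4\pi}\int_0^1\Big(\sqrt{\frac{2-\tau}\tau}-\sqrt3\Big)d\tau=\frac18+\frac{1-\sqrt3}{4\pi}.\tag{3.3}$$

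*The region $r<0$.* Since $\partial_\tau F=\frac12\partial_z^2F=p_\tau$, we have
$$\psi=-\frac12\int_{|r|}^{|r|+1}p_\tau\,d\tau,\qquad\psi_{zz}=-q,\qquad\psi_r=-\tfrac12\psi_{zz}.$$
Integration by parts gives
$$\frac d{dr}\int\psi\psi_z^2\,dz=-\int\psi_r(\psi_z^2+2\psi\psi_{zz})\,dz=\int\psi\psi_{zz}^2\,dz=\int q^2\psi\,dz.$$
Also $\int\psi\psi_z^2\,dz=O(|r|^{-2})$ as $r\to-\infty$. So this region contributes the value of $\int\psi\psi_z^2\,dz$ at $r=0$.

Let $\bar\Phi(z)=\int_z^\infty p_1$. The function $\psi(0,\cdot)$ is even. For $z>0$ it equals $z\bar\Phi-p_1$ and has derivative $\bar\Phi$. We have $\int_0^\infty p_1\bar\Phi^2=1/24$. Repeated integration by parts gives
$$\int_0^\infty z\bar\Phi^3=\frac32\int_0^\infty z^2p_1\bar\Phi^2=\frac32\int_0^\infty\big(p_1\bar\Phi^2-2zp_1^2\bar\Phi\big)=\frac32\Big(\frac1{24}-\frac1{4\pi}+\int_0^\infty p_1^3\Big).$$
Since $\int_0^\infty p_1^3=1/(4\pi\sqrt3)$, the contribution is
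$$2\int_0^\infty(z\bar\Phi-p_1)\bar\Phi^2\,dz=\frac1{24}+\frac{\sqrt3-3}{4\pi}.\tag{3.4}$$
The sum of (3.3) and (3.4) is $\frac16-\frac1{2\pi}=\frac\kappa6$. ∎

### 3.3 The modulus of continuity of $Y$

Here and in Section 6 we use the sequence
$$n=n_m=\lceil e^{\sqrt m}\rceil,\qquad\varepsilon=\varepsilon_m=\frac{b-a}{n},\qquad t_i=a+i\varepsilon.\tag{3.5}$$
It satisfies $\sum_mn_m^{-\alpha}<\infty$ for every $\alpha>0$, and $\varepsilon_{m+1}/\varepsilon_m\to1$. Since $\omega_f$ is monotone, the upper and lower limits of $\omega_f/\phi$ at zero can be computed along $(\varepsilon_m)$.

Set $\Lambda=2\|K_{0,1}\|_{\mathrm{op}}$. It is positive by Lemma 3.2.

**Proposition 3.3.** The variable $[Y]_\phi$ has all moments. Almost surely, $\omega_Y(\varepsilon)/\phi(\varepsilon)\to\Lambda$ as $\varepsilon\downarrow0$.

*Proof.* By the spectral representation in (F4), $\mathbb Ee^{vY_1}<\infty$ for $|v|<1/\Lambda$. So for every $\Lambda'>\Lambda$,
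$$\mathbb P\big(|Y_t-Y_s|>u|t-s|^{1/2}\big)\le C_{\Lambda'}\,e^{-u/\Lambda'}.\tag{3.6}$$
For a lower bound, let $K$ be any symmetric kernel and split off from $I_2(K)$ the term with the eigenvalue of largest modulus. The rest is independent of this term and has variance at most $2\|K\|^2$. By Chebyshev's inequality,
$$\mathbb P(|I_2(K)|>u)\ge\tfrac12\,\mathbb P\big(\|K\|_{\mathrm{op}}(\zeta^2-1)>u+2\|K\|\big).\tag{3.7}$$

*Moments.* Let $D_j$ be the largest absolute increment of $Y$ over the $2^j$ dyadic subintervals of $[a,b]$ of generation $j$. Put $D=\sup_j2^{j/2}D_j/(j+1)$. By (3.6),
$$\mathbb P(D>u)\le C\sum_{j\ge0}2^je^{-u(j+1)/C},$$
so $D$ has an exponential tail. Dyadic chaining gives $[Y]_\phi\le CD$.

*Upper limit.* Fix $\Lambda'>\Lambda$ and an integer $M\ge1$. The grid of mesh $\varepsilon/M$ in $[a,b]$ has at most $C_Mn$ pairs of points at distance at most $\varepsilon$. Apply (3.6) with a constant strictly between $\Lambda$ and $\Lambda'$. The probability that one of the corresponding increments exceeds $\Lambda'\sqrt\varepsilon\log n$ in modulus is then $O(n^{-\alpha})$ for some $\alpha>0$.

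Apply the Borel–Cantelli lemma along (3.5), and round arbitrary times down to the grid. This gives
$$\limsup_{\varepsilon\downarrow0}\frac{\omega_Y(\varepsilon)}{\phi(\varepsilon)}\le\Lambda'+2M^{-1/2}[Y]_\phi\qquad\text{a.s.}$$
Now let $M\to\infty$ and $\Lambda'\downarrow\Lambda$.

*Lower limit.* Fix $0<\Lambda'<\Lambda$ and $0<\alpha<1-\Lambda'/\Lambda$. Put $\ell=\lceil n^\alpha\rceil$. For each positive multiple $i\le n$ of $\ell+1$, truncate the kernel of $\varepsilon^{-1/2}(Y_{t_i}-Y_{t_{i-1}})$ at time $t_{i-\ell-1}$.

The resulting variables depend on disjoint time slabs of the noise, so they are independent. Their number is asymptotic to $n^{1-\alpha}$. By Lemma 3.1, the operator norms of their kernels tend to $\Lambda/2$. By (3.7), each exceeds $\Lambda'\log n$ in modulus with probability at least $n^{-\Lambda'/\Lambda-o(1)}$. So almost surely, for all large $m$, at least one of them does.

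Each truncation error has $L^k$ norm at most $C_kn^{-\alpha/4}$, for every $k$. Hence the largest error tends to zero almost surely. It follows that $\liminf\omega_Y/\phi\ge\Lambda'$. Let $\Lambda'\uparrow\Lambda$. ∎

## 4. The expansion and the proof of Theorem 1

**Proposition 4.1.** Let $\mu$ be deterministic and admissible, and put $\rho_t=h_t-X_t-Y_t$. For $\beta\in(\frac12,\frac34)$ and $k\ge2$ there is $C=C(a,b,\beta,k)$ such that
$$\|\rho_t-\rho_s\|_k\le C\,\Theta^4\,|t-s|^\beta,\qquad s,t\in[a,b].$$

*Proof.* Put $\gamma=\beta-\frac14\in(\frac14,\frac12)$. Each estimate below is proved for all $k\ge2$, so we may use Hölder's inequality freely.

Multiplying $\mu$ by a constant changes neither $\Theta$ nor the increments of $h$. We therefore assume $\int e^{-y^2/(8b)}\mu(dy)=1$. Since $(z-y)^2\ge y^2/4-z^2/3$, we have $J(r,z)\le CV(z)$ for $r\in[a/4,b]$. Also $J(t,0)\ge(2\pi b)^{-1/2}/\Theta$ for $t\in[a,b]$. By (2.2),
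$$\|Z(r,z)\|_k\le CV(z)\quad(a/4\le r\le b),\qquad\|1/Z_t\|_k\le C\Theta\quad(a\le t\le b).\tag{4.1}$$

We use the notation of Section 2.3, and define
$$\mathcal D(s;t,x)=Z(t,x)-Z_s-Z_s\,(X(t,x)-X_s),\qquad W=Y_t-Y_s+\tfrac12(X_t-X_s)^2.$$
We prove three bounds in turn, for $s\le t\le b$ and $x\in\mathbb R$:
$$\|Z(t,x)-Z_s\|_k\le C\delta^{1/4}V(x)\qquad\text{if }s\ge a/2,\tag{4.2}$$
$$\|\mathcal D(s;t,x)\|_k\le C\delta^\gamma V(x)\qquad\text{if }s\ge3a/4,\tag{4.3}$$
$$\|Z_t-Z_s-Z_s(X_t-X_s+W)\|_k\le C(t-s)^\beta\qquad\text{if }s\ge a.\tag{4.4}$$
In (4.4) we take $x=0$.

If $\delta>\min(1,a/8)$, all three bounds follow from (4.1), (2.3) and (3.2). So assume $0<\delta\le\min(1,a/8)$. Let $N$ be the largest integer with $\delta_N\le a/8$. Then $\delta_N>a/16$ and $u_N\ge s-a/8$. In particular, while proving one of the three bounds we may use the earlier ones with base time $u_j$, for any $j\le N$.

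Apply (2.1) with $u=u_N$ to get
$$Z(t,x)-Z_s=\mathcal B+\sum_{j=0}^N\int q_jZ\,d\xi,\qquad\mathcal B=\int q(u_N,y)Z(u_N,y)\,dy.\tag{4.5}$$
The heat kernels in $\mathcal B$ have time parameters in $[a/16,b]$. So (2.6) and (4.1) give
$$\|\mathcal B\|_k\le C(|x|+t-s).\tag{4.6}$$

On $\mathcal I_j$ we have $0<r-u_j\le2\delta_j$. By (F3) and Lemma 2.1, for $\alpha\in[0,1]$, $j\le N$ and predictable $\Xi$,
$$\|\Xi(r,z)\|_k\le C(r-u_j+z^2)^\alpha V(z)\ \text{ on }\mathcal I_j\times\mathbb R\quad\Longrightarrow\quad\Big\|\int q_j\Xi\,d\xi\Big\|_k\le C'A_j\delta_j^\alpha.\tag{4.7}$$
If the hypothesis holds without the factor $V$, then the conclusion holds for every $j\ge0$.

**Proof of (4.2).** Use (4.5), (4.6), and (4.7) with $\alpha=0$. By (2.4), $\sum_jA_j\le C\delta^{1/4}$.

**Proof of (4.3).** The variable $Z_{u_j}$ is measurable with respect to the noise up to time $u_j$. Also $X(t,x)-X_s=\sum_j\xi(q_j)$. Therefore
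$$\mathcal D(s;t,x)=\mathcal B+\sum_{j\le N}\Big[\int q_j(Z-Z_{u_j})\,d\xi+(Z_{u_j}-Z_s)\,\xi(q_j)\Big]-Z_s\sum_{j>N}\xi(q_j).$$
By (4.2), (4.7) and (2.4), each bracket has $L^k$ norm at most $CA_j\delta_j^{1/4}\le C\delta^{1/2}$. The first and last terms also have norm at most $C\delta^{1/2}$. The total is at most $C(N+1)\delta^{1/2}\le C\delta^\gamma$.

**Proof of (4.4).** Now $x=0$. Write $\varepsilon=t-s=\delta$, so that $A_j=\varepsilon\delta_j^{-3/4}$. For $j\ge0$ define
$$M_j=\int q_j(w)\,(X(w)-X_{u_j})\,\xi(dw),\qquad W_j=M_j-(X_s-X_{u_j})\,\xi(q_j).$$
By (2.3) and (4.7), $\|W_j\|_k\le CA_j\delta_j^{1/4}=C\varepsilon\delta_j^{-1/2}$.

We claim that $\sum_jW_j=W$. By (F4),
$$M_j=I_2\big(q_j(w)(g_w-g_{u_j})(w')\big).$$
Since $q_jg_{u_j}=0$, the product formula gives
$$(X_s-X_{u_j})\,\xi(q_j)=I_2\big(q_j\otimes(g_s-g_{u_j})\big)+\int q_jg_s.$$
Hence $W_j=I_2(\mathbf 1_{\mathcal I_j}(r)L_{s,t})-\int q_jg_s$. Moreover,
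$$\int qg_s=\int_0^\infty\big(p_{2\tau+\varepsilon}(0)-p_{2\tau}(0)\big)d\tau=-\frac12\int_0^\varepsilon p_\tau(0)\,d\tau=-\frac12\|q\|^2.$$
So $\sum_jW_j=I_2(L_{s,t})+\frac12\|q\|^2$, which equals $W$ by (3.1). This proves the claim.

For $j\le N$, the definition of $\mathcal D$ gives
$$\int q_jZ\,d\xi=Z_{u_j}(\xi(q_j)+M_j)+\int q_j\,\mathcal D(u_j;\cdot)\,d\xi.$$
Substituting $M_j=W_j+(X_s-X_{u_j})\xi(q_j)$, we obtain
$$\int q_jZ\,d\xi-Z_s(\xi(q_j)+W_j)=\int q_j\,\mathcal D(u_j;\cdot)\,d\xi-\mathcal D(u_j;s,0)\,\xi(q_j)+(Z_{u_j}-Z_s)W_j.$$
By (4.2), (4.3) and (4.7), each term on the right has norm at most $CA_j\delta_j^\gamma=C\varepsilon\delta_j^{\gamma-3/4}$. These bounds sum over $j$ to at most $C\varepsilon^{\gamma+1/4}=C\varepsilon^\beta$.

The remaining terms are $\mathcal B$ and $Z_s\sum_{j>N}(\xi(q_j)+W_j)$. Both have norm at most $C\varepsilon$. This proves (4.4).

**Taking logarithms.** Let $U=Z_t/Z_s-1$, $\Delta X=X_t-X_s$ and $\varepsilon=t-s$. Since $\|W\|_k\le C\varepsilon^{1/2}$, the bounds (4.1) and (4.4) give
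$$\|U-\Delta X-W\|_k\le C\Theta\varepsilon^\beta,\qquad\|U-\Delta X\|_k\le C\Theta\varepsilon^{1/2},\qquad\|U\|_k\le C\Theta\varepsilon^{1/4}.$$
We have the identity
$$\rho_t-\rho_s=\big[\log(1+U)-U+\tfrac12U^2\big]+\big[U-\Delta X-W\big]-\tfrac12\big[U^2-(\Delta X)^2\big].$$
The first bracket equals $\int_0^Uv^2(1+v)^{-1}dv$. Its modulus is at most $|U|^3(1+Z_s/Z_t)$, so its norm is at most $C\Theta^4\varepsilon^{3/4}$. The second bracket has norm at most $C\Theta\varepsilon^\beta$, and the third has norm at most $C\Theta^2\varepsilon^{3/4}$. ∎

By Kolmogorov's continuity theorem, Proposition 4.1 implies
$$\Big\|\sup_{s\ne t\in[a,b]}\frac{|\rho_t-\rho_s|}{|t-s|^{5/8}}\Big\|_k\le C\Theta^4.\tag{4.8}$$

**Proof of Theorem 1.** We have $R=Y+\rho$. By (4.8), $\omega_\rho(\varepsilon)=o(\phi(\varepsilon))$ almost surely. So (1.1) and the first bound in (1.2) follow from Proposition 3.3 and (4.8). The second bound in (1.2) follows from (3.2) and (4.8). ∎

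## 5. The cubic variation

Let $\Pi=\{a=t_0<\dots<t_n=b\}$ have mesh $|\Pi|\le1$. Write $\varepsilon_i=t_i-t_{i-1}$ and $\Delta_if=f_{t_i}-f_{t_{i-1}}$.

**Lemma 5.1.** For every $k\ge2$, each of the following has $L^k$ norm at most $C_k|\Pi|^{1/16}$:
$$\sum_i(\Delta_iX)^3,\qquad\sum_i(\Delta_iX)^2\Delta_iY-\frac\kappa3(b-a),\qquad\sum_i(\Delta_iX)^4-3\sigma^4(b-a).$$

*Proof.* By hypercontractivity it suffices to take $k=2$.

If $(G_1,G_2)$ is centered Gaussian with variances $v_1,v_2$ and covariance $c\le0$, then $\mathbb E\,G_1^3G_2^3=6c^3+9cv_1v_2\le0$. So the first sum has second moment at most $15\sigma^6\sum_i\varepsilon_i^{3/2}\le C|\Pi|^{1/2}$.

For the other two sums, let $P_i$ denote $(\Delta_iX)^2\Delta_iY$ or $(\Delta_iX)^4$. In the first case, (F4) and Lemma 3.2 give
$$\mathbb EP_i=2\langle K_{t_{i-1},t_i}\,q_{t_{i-1},t_i},\,q_{t_{i-1},t_i}\rangle=\kappa\varepsilon_i/3.$$
In the second case, $\mathbb EP_i=3\sigma^4\varepsilon_i$. In both cases $\|P_i\|_2\le C\varepsilon_i$.

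Suppose $i<j$ and $t_{j-1}-t_i\ge|\Pi|^{1/2}$. Truncating the kernels in $P_j$ at time $t_i$ produces a variable independent of $P_i$. By Lemma 3.1 with $\ell\ge|\Pi|^{-1/2}$, and by Hölder's inequality, the $L^2$ error is at most $C\varepsilon_j|\Pi|^{1/8}$. Thus
$$|\operatorname{Cov}(P_i,P_j)|\le C\varepsilon_i\varepsilon_j|\Pi|^{1/8}.$$
The sum of $\varepsilon_i\varepsilon_j$ over the remaining pairs $i\le j$ is at most $C|\Pi|^{1/2}$. Hence $\operatorname{Var}\sum_iP_i\le C|\Pi|^{1/8}$. ∎

**Proof of Theorem 3.** Almost surely, $X$, $Y$ and $\rho$ are Hölder on $[a,b]$ with exponents $0.24$, $0.49$ and $5/8$ respectively. Expanding $h=X+Y+\rho$ gives
$$(\Delta_ih)^3=(\Delta_iX)^3+3(\Delta_iX)^2\Delta_iY+O(\varepsilon_i^{1.1}),\qquad(\Delta_ih)^4=(\Delta_iX)^4+O(\varepsilon_i^{1.1}).$$
The implied constants are random but do not depend on the partition. By Lemma 5.1, along $\Pi_n$ we have, in probability,
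$$\begin{gathered}\sum_i(\Delta_ih)^3\to\kappa(b-a),\qquad\sum_i(\Delta_iX)^3\to0,\\ \sum_i(\Delta_ih)^4\to3\sigma^4(b-a),\qquad\sum_i(\Delta_iX)^4\to3\sigma^4(b-a).\end{gathered}\tag{5.1}$$
If $\sum_n|\Pi_n|^\alpha<\infty$, take $k\ge16\alpha$ in Lemma 5.1. The Borel–Cantelli lemma then makes all four limits almost sure.

In particular, this applies to the uniform partitions. The set of paths whose cubic sums along them converge to $\kappa(b-a)$ is Borel. It has probability one for $h-h_a$ and probability zero for $\sigma(B-B_a)$. ∎

**Proof of Theorem 2(b).** Each limit in (5.1) concerns only one of the two processes. So along the uniform partitions, these limits hold almost surely under any coupling, with $\widetilde X=\sigma\widetilde B$ in place of $X$.

The inequality $|x^3-y^3|\le\frac32|x-y|(x^2+y^2)$ and Cauchy–Schwarz give
$$\Big|\sum_i(\Delta_ih)^3-\sum_i(\Delta_i\widetilde X)^3\Big|\le\frac32\Big(\sum_i(\Delta_i\widetilde R)^2\Big)^{1/2}\Big[\Big(\sum_i(\Delta_ih)^4\Big)^{1/2}+\Big(\sum_i(\Delta_i\widetilde X)^4\Big)^{1/2}\Big].$$
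Letting $n\to\infty$ yields
$$\liminf_{n\to\infty}\sum_i(\Delta_i\widetilde R)^2\ge\frac{\kappa^2(b-a)}{27\sigma^4}=\frac{\pi\kappa^2}{54}(b-a).\qquad∎$$

## 6. The logarithmic lower bound for all couplings

We use the uniform partitions (3.5). Fix $\theta\in(0,\frac12)$ and put
$$\eta=\varepsilon^{1/4},\qquad\lambda=\sqrt{\theta\log n},\qquad c_0=\frac\kappa{6\sigma^2}=2c_*.$$
We take $m$ large enough that $\lambda\ge1$. For $f\in C[a,b]$ define
$$S_m(f)=\frac1n\sum_{i=1}^n\exp\Big(\frac{\lambda\,\Delta_if}{\sigma\eta}-\frac{\lambda^2}2\Big),\qquad T_m(f)=\frac{\sigma\eta}{\lambda\,\phi(\varepsilon)}\log S_m(f).$$
Comparing the sums term by term gives the deterministic inequality
$$|T_m(f)-T_m(\tilde f)|\le\frac{\omega_{f-\tilde f}(\varepsilon_m)}{\phi(\varepsilon_m)}.\tag{6.1}$$

**Proposition 6.1.** Almost surely, as $m\to\infty$,
$$T_m(X)\to0,\qquad T_m(h)\to c_0\theta,\qquad T_m(-h)\to-c_0\theta.$$

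*Proof.* Set
$$e_i=\frac{q_{t_{i-1},t_i}}{\sigma\eta},\qquad K_i=\frac{K_{t_{i-1},t_i}}{\eta^2},\qquad\mathsf Y_i=I_2(K_i),\qquad\mathcal E_i=e^{\lambda\xi(e_i)-\lambda^2/2}.$$
Then $\|e_i\|=1$ and $\|K_i\|=\|K_{0,1}\|$. By Lemma 3.2, $\langle K_ie_i,e_i\rangle=c_0$. Put $r_{ij}=\langle e_i,e_j\rangle$, and recall that $r_{ij}\le0$ for $i\ne j$.

**Step 1: the Gaussian term.** The average $S_m(X)=\frac1n\sum_i\mathcal E_i$ has mean one, and
$$\operatorname{Var}S_m(X)=\frac1{n^2}\sum_{i,j}(e^{\lambda^2r_{ij}}-1)\le\frac{e^{\lambda^2}}n=n^{\theta-1}.$$
Thus $\mathbb P(|S_m(X)-1|>\eta)\le Cn^{\theta-1/2}$. This is summable in $m$ because $\theta<\frac12$. Hence, almost surely,
$$S_m(X)=1+O(\eta).\tag{6.2}$$
In particular $T_m(X)\to0$.

**Step 2: the first correction.** We claim that
$$\Gamma_m:=\frac1{n\lambda^2}\sum_{i=1}^n\mathsf Y_i\mathcal E_i\longrightarrow c_0\qquad\text{a.s.}\tag{6.3}$$
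By the Cameron–Martin theorem, weighting by $\exp(\lambda\xi(f)-\lambda^2\|f\|^2/2)$ shifts the noise by $\lambda f$. For symmetric $K$, this shift turns $I_2(K)$ into
$$I_2(K)+2\lambda\,\xi(Kf)+\lambda^2\langle Kf,f\rangle.$$
Taking $f=e_i$ gives $\mathbb E\,\Gamma_m=c_0$. Taking $f=e_i+e_j$ gives
$$\mathbb E[\mathsf Y_i\mathsf Y_j\mathcal E_i\mathcal E_j]=e^{\lambda^2r_{ij}}\Big\{2\langle K_i,K_j\rangle+4\lambda^2\langle K_if,K_jf\rangle+\lambda^4\langle K_if,f\rangle\langle K_jf,f\rangle\Big\}.\tag{6.4}$$
For $i=j$, this is at most $C\lambda^4n^\theta$.

For $i<j$, put $d=j-i$ and $Q=Q_{t_i}$. Since $e_i$ and $K_i$ are supported on times at most $t_i$, we have $Qe_i=0$ and $K_iQ=QK_i=0$. Also
$$\|e_j-Qe_j\|+\|K_j-QK_jQ\|\le Cd^{-1/4}.$$
This is trivial for $d=1$, and follows from Lemma 3.1 with $\ell=d-1$ for $d\ge2$. Consequently
$$|\langle K_i,K_j\rangle|+\|K_iK_j\|_{\mathrm{op}}+\|K_ie_j\|+\|K_je_i\|\le Cd^{-1/4}.$$
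It follows that $\langle K_if,K_jf\rangle=O(d^{-1/4})$. Likewise, both $\langle K_if,f\rangle$ and $\langle K_jf,f\rangle$ equal $c_0+O(d^{-1/4})$.

Since $0<e^{\lambda^2r_{ij}}\le1$, the expression (6.4) is at most $\lambda^4(c_0^2+Cd^{-1/4})$. Summing over $i$ and $j$ gives
$$\operatorname{Var}\Gamma_m\le C(n^{\theta-1}+n^{-1/4}).$$
This is summable in $m$, which proves (6.3).

**Step 3: the KPZ process.** By (4.8) and Proposition 3.3, almost surely and uniformly in $i$,
$$\frac{\lambda\,\Delta_ih}{\sigma\eta}=\lambda\xi(e_i)+\frac{\lambda\eta}\sigma\mathsf Y_i+O(\lambda\eta^{3/2}),\qquad\mathsf Y_i=O(\log n).$$
Both $\lambda\eta^{3/2}$ and $(\lambda\eta\log n)^2$ are $o(\eta)$. So the $i$-th summand of $S_m(h)$ equals
$$\mathcal E_i\Big(1+\frac{\lambda\eta}\sigma\mathsf Y_i+o(\eta)\Big),$$
uniformly in $i$. Average over $i$, using $\mathcal E_i>0$, (6.2) and (6.3). Since $\lambda\to\infty$,
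$$S_m(h)=1+\frac{\lambda^3\eta}\sigma\Gamma_m+O(\eta)=1+\frac{\lambda^3\eta}\sigma\,(c_0+o(1)).$$
As $\lambda^3\eta\to0$, it follows that
$$T_m(h)=\frac{\lambda^2\eta^2}{\phi(\varepsilon)}\,(c_0+o(1))\longrightarrow c_0\theta.$$

For $-h$, repeat the argument with $(-e_i,-K_i)$ in place of $(e_i,K_i)$. This leaves $r_{ij}$ and all the norms unchanged, and replaces $c_0$ by $-c_0$. ∎

**Proof of Theorem 2(a).** The limit of $T_m(h)$ is a property of the law of $h$ alone. The limit of $T_m(X)$ is a property of the law of fBm alone. So under any coupling, $T_m(h)\to c_0\theta$ and $T_m(\sigma\widetilde B)\to0$ almost surely. By (6.1) and the remark after (3.5),
$$\liminf_{\varepsilon\downarrow0}\frac{\omega_{\widetilde R}(\varepsilon)}{\phi(\varepsilon)}\ge c_0\theta\qquad\text{a.s.}$$
Let $\theta\uparrow\frac12$ along a sequence. ∎

**Proof of Theorem 2(c).** Put $\widehat T_m(f)=\frac12(T_m(f)-T_m(-f))$. This functional is odd and satisfies (6.1). By Proposition 6.1, $\widehat T_m(h)\to c_0\theta$ almost surely.

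The events $\{\liminf_m\widehat T_m(G)>0\}$ and $\{\limsup_m\widehat T_m(G)<0\}$ are disjoint. They have the same probability because $G$ and $-G$ have the same law. Hence $\liminf_m\widehat T_m(G)\le0$ with probability at least $\frac12$. On this event, (6.1) gives
$$\limsup_{\varepsilon\downarrow0}\frac{\omega_{h-G}(\varepsilon)}{\phi(\varepsilon)}\ge c_0\theta\qquad\text{a.s.}$$
So the last inequality holds with probability at least $\frac12$ for each $\theta<\frac12$. These events decrease as $\theta\uparrow\frac12$, and the claim follows. ∎
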